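\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm I\hspace{-1pt}I}}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bw}{\bar w}
\newcommand{\K}{{\sf K}}
\newcommand{\Z}{{\sf Z}}
\newcommand{\N}{{\sf N}}
\newcommand{\w}{{\sf w}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\bf Scalar products in $GL(3)$-based models with\\[1ex]
trigonometric $R$-matrix.\\[1ex] Classification of determinant cases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
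\end{center}

\begin{abstract}
We consider the scalar product of a twisted and a usual on-shell Bethe vector in the generalized model with the $GL(3)$ trigonometric $R$-matrix. We write it as a single determinant whenever one of the ratios $\kappa_1/\kappa_2$, $\kappa_2/\kappa_3$, $\kappa_3/\kappa_1$ of the twist parameters equals $1$ or $q^2$. Four of these six cases are new, and they give determinants for the form factors of all diagonal entries of the monodromy matrix. If $q$ is not a root of unity, the list is complete unless ${\rm VP}={\rm VNP}$: for every other twist the scalar product is at least as hard to compute as the permanent. The same holds for the form factors of all six off-diagonal entries.
\end{abstract}

\section{Introduction}

In models solved by the algebraic Bethe ansatz, form factors are built from scalar products of Bethe vectors, and they become usable once these products are written as determinants. For $GL(2)$ this can be done as soon as one vector is on-shell \cite{Sla89}. For the $GL(3)$-invariant $R$-matrix, determinants are known for a special product of twisted and usual on-shell vectors \cite{BPRS12b} and for the form factors of the monodromy matrix entries $T_{ij}(z)$ \cite{BPRS13a,PRS15}. A general on-shell/off-shell formula was conjectured not to exist \cite{BPRS12a}. For rational spin chains, separation of variables also gives determinants for overlaps of states with different non-diagonal twists \cite{GLR}.

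Less is known for the trigonometric $R$-matrix
\begin{multline}\label{R}
R(u,v)=f(u,v)\sum_{i=1}^3{\sf E}_{ii}\otimes{\sf E}_{ii}+\sum_{i\ne j}{\sf E}_{ii}\otimes{\sf E}_{jj}\\
+g(u,v)\sum_{i<j}\bigl(u\,{\sf E}_{ij}\otimes{\sf E}_{ji}+v\,{\sf E}_{ji}\otimes{\sf E}_{ij}\bigr),
\end{multline}
where ${\sf E}_{ij}$ are the $3\times3$ matrix units, $q^2\ne0,1$, and
\[
f(u,v)=\frac{qu-q^{-1}v}{u-v},\qquad g(u,v)=\frac{q-q^{-1}}{u-v}.
\]
A sum formula for scalar products was found in \cite{PRS13,PRS14}. It was extended to any rank, together with the norm formula, in \cite{HLPRS}. The work closest to ours is that of Slavnov \cite{Sla15}. He reduced the scalar product of twisted and usual on-shell vectors to a determinant for $\kappa_3/\kappa_1=1$ and $\kappa_3/\kappa_1=q^2$, and deduced the form factor of $T_{22}$. The other twists and the other eight form factors were left open, and we are not aware of later published progress on them.

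Here we treat all twists and all nine form factors. There are four more families of twists with a determinant of the same size. In each of them one set of Bethe equations can even be dropped. They supply the missing form factors of $T_{11}$ and $T_{33}$. For all remaining twists, and for the untwisted off-diagonal form factors, we prove that a determinant of polynomial size would give a polynomial size computation of the permanent, provided $q$ is not a root of unity. Thus, under Valiant's conjecture \cite{Val}, the hope expressed at the end of \cite{Sla15} is realized exactly for the diagonal entries.

Instead of summing over partitions, we characterize the scalar product by its residues, in the spirit of \cite{Kor82,Sla89}. The variable used for this is a common scale of all Bethe parameters of one vector.

Sections~\ref{S-N} and~\ref{S-BV} fix the notation and collect the known formulas that we use. The results are stated in section~\ref{S-MR}. Section~\ref{S-P} contains the properties of the scalar product on which all proofs rest. The determinants are derived in section~\ref{S-D}. In section~\ref{S-T} we relate different twists to each other, and in section~\ref{S-H} we prove the negative results. Two lemmas are proved in the appendices.

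\section{Notation\label{S-N}}

We keep the conventions of \cite{Sla15}. The monodromy matrix obeys the $RTT$-relation with the matrix \eqref{R}. The vacuum eigenvalues of $T_{11},T_{22},T_{33}$ are $r_1(z),1,r_3(z)$. We work in the generalized model, so $r_1$ and $r_3$ are free functional parameters. Put
\[
h(x,y)=\frac{f(x,y)}{g(x,y)},\qquad t(x,y)=\frac{g(x,y)}{h(x,y)}.
\]
Then $h(x,x)=x$, $f(x,q^2x)=0$, and $f(x,y)\to q^{\pm1}$ as $(x/y)^{\pm1}\to\infty$. Moreover,
\begin{equation}\label{elem}
\begin{aligned}
&\frac1{h(q^{-2}x,y)}=q\,g(x,y),&\qquad&\frac1{h(x,y)}=q^{-1}g(x,q^{-2}y),\\
&g(x,y)-\frac q{h(x,y)}=y\,t(x,y),&&g(x,y)-\frac{q^{-1}}{h(x,y)}=x\,t(x,y).
\end{aligned}
\end{equation}

A bar marks a set, and $\bx_j=\bx\setminus x_j$. A set in an argument of $f$, $g$ or $h$ stands for the product over its elements. We write
\[
\pp(\bx)=\prod_jx_j,\qquad \Delta(\bx)=\prod_{j>k}g(x_j,x_k),\qquad \Delta'(\bx)=\prod_{j<k}g(x_j,x_k).
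\]
For $\#\bx=\#\by=n$ the Izergin determinant and its left and right versions are
\[
\K(\bx|\by)=\Delta'(\bx)\Delta(\by)h(\bx,\by)\det_n t(x_j,y_k),\qquad \K^{(l)}=\pp(\bx)\K,\qquad \K^{(r)}=\pp(\by)\K.
\]
We need three standard properties (see \cite{PRS13,Sla15}). The first is the partial fraction expansion in $x_n$:
\begin{align}
&\K(\bx|\by)=\sum_jg(x_n,y_j)f(y_j,\by_j)f(\bx_n,y_j)\,\K(\bx_n|\by_j),\label{K1}\\
&\K^{(l,r)}(\{\bx,z\}|\{\by,q^2z\})=(-q)^{\mp1}\K^{(l,r)}(\bx|\by),\label{K2}\\
&\K^{(l,r)}(\bx|q^2\by)=(-q)^{\mp n}\K^{(r,l)}(\by|\bx)/f(\by,\bx).\label{K3}
\end{align}
The upper sign goes with the first superscript.

\section{Bethe vectors and twisted transfer matrix\label{S-BV}}

Let $\BB(\bu;\bv)$ be a Bethe vector and $\CC(\bu';\bv')$ a dual one, normalized as in \cite{PRS14,Sla15}. Unprimed and primed sets replace the superscripts $B$ and $C$ of these papers. For $\#\bu=\#\bu'=a$ and $\#\bv=\#\bv'=b$ we put $S_{a,b}=\CC(\bu';\bv')\BB(\bu;\bv)$.

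We trade the values of $r_1$ and $r_3$ for {\it weights} $\alpha_j,\beta_j$ attached to the Bethe parameters:
\begin{equation}\label{weights}
r_1(u_j)=\alpha_j\frac{f(u_j,\bu_j)}{f(\bu_j,u_j)}f(\bv,u_j),\qquad
r_3(v_j)=\beta_j\frac{f(\bv_j,v_j)}{f(v_j,\bv_j)}f(v_j,\bu).
\end{equation}
The same equations for $\bu',\bv'$ define $\alpha'_j,\beta'_j$. The weights and the Bethe parameters are regarded as independent variables. After the substitution \eqref{weights}, the sum formula of \cite{PRS14} reads
\begin{multline}\label{sum}
S_{a,b}=\sum\alpha_\so\,\alpha'_\st\,\beta_\so\,\beta'_\st\;
f(\bu_\so,\bu_\st)f(\bu'_\st,\bu'_\so)f(\bv_\st,\bv_\so)f(\bv'_\so,\bv'_\st)\,f(\bv_\so,\bu_\so)f(\bv'_\st,\bu'_\st)\\
\times\Z^{(l)}(\bu'_\st;\bu_\st|\bv'_\so;\bv_\so)\;\Z^{(r)}(\bu_\so;\bu'_\so|\bv_\st;\bv'_\st).
\end{multline}
Each of the four sets is split into subsets I and II with $\#\bu_\so=\#\bu'_\so$ and $\#\bv_\so=\#\bv'_\so$. The symbol $\alpha_\so$ is the product of the weights of $\bu_\so$, and so on. The highest coefficients are \cite{PRS13}
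\begin{equation}\label{Z}
\Z^{(l,r)}(\bar t;\bx|\bar s;\by)=(-q)^{\mp\#\bar s}\sum\K^{(r,l)}(\bar s|q^2\bw_\so)\,\K^{(l,r)}(\bw_\st|\bar t)\,\K^{(l,r)}(\by|\bw_\so)\,f(\bw_\so,\bw_\st),
\end{equation}
with the sum over partitions of $\bw=\{\bx,\bar s\}$ such that $\#\bw_\so=\#\bar s$.

The twisted transfer matrix is $\sum_i\kappa_iT_{ii}(z)$, where $\kappa_i\neq0$. Put
\[
\zeta=(\zeta_1,\zeta_2,\zeta_3)=\Bigl(\frac{\kappa_1}{\kappa_2},\frac{\kappa_2}{\kappa_3},\frac{\kappa_3}{\kappa_1}\Bigr),\qquad \zeta_1\zeta_2\zeta_3=1.
\]
The usual Bethe equations for $\BB$ and the twisted ones for $\CC$ are
\begin{equation}\label{BE}
\alpha_j=1,\qquad\beta_j=1,\qquad\alpha'_j=\zeta_1^{-1},\qquad\beta'_j=\zeta_2.
\end{equation}
We denote by $S^\zeta_{a,b}$ the rational function \eqref{sum} with these weights. The eigenvalue of the twisted transfer matrix on $\CC$ is
\[
\tau_{\bar\kappa}(z|\bu',\bv')=\kappa_1r_1(z)f(\bu',z)+\kappa_2f(z,\bu')f(\bv',z)+\kappa_3r_3(z)f(z,\bv'),
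\]
and $\tau$ is its value at $\bar\kappa=1$, that is, at $\kappa_1=\kappa_2=\kappa_3=1$.

The form factor $\mathcal F^{(i,j)}(z)$ is the matrix element $\CC\,T_{ij}(z)\,\BB$ between two usual on-shell vectors of suitable cardinalities. Placing the difference of the two transfer matrices between $\CC$ and $\BB$ gives \cite{BPRS13a,Sla15}
\begin{equation}\label{FF}
\mathcal F^{(i,i)}(z)=\frac d{d\kappa_i}\Bigl[\bigl(\tau_{\bar\kappa}(z|\bu',\bv')-\tau(z|\bu,\bv)\bigr)S_{a,b}\Bigr]_{\bar\kappa=1},
\end{equation}
where $\bu',\bv'$ follow a solution of the twisted equations.

Our formulas are identities of rational functions. Accordingly, the Bethe parameters are taken in general position, and in particular the two vectors have no parameter in common. For two equal vectors, \eqref{FF} involves only the known norm.

\section{Main results\label{S-MR}}

Let $\theta\ne0$ be an auxiliary parameter, and let
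\[
P(x)=\prod_{j=1}^a\frac{x-u'_j}{x-u_j},\qquad Q(x)=\prod_{j=1}^b\frac{x-v_j}{x-v'_j},
\]
\[
\phi_j(x)=\alpha'_j\,g(x,u'_j)-\frac\theta{h(x,u'_j)},\qquad
\psi_j(x)=\zeta_2\,g(x,v_j)-\frac{\theta\beta_j}{h(x,v_j)}.
\]
Kernels of this type are familiar from the modified Izergin determinant \cite{BSV}. Put $\{x_1,\dots,x_{a+b}\}=\{u_1,\dots,u_a,v'_1,\dots,v'_b\}$ and define a square matrix $\N$ of size $a+b$ by
\begin{equation}\label{N}
\begin{aligned}
\N_{j,k}&=\phi_j(x_k)P(q^2x_k)+\frac{\phi_j(q^{-2}x_k)}{q\theta}\,\frac{P(q^{-2}x_k)Q(q^{-2}x_k)}{Q(x_k)},&\quad j&=1,\dots,a,\\
\N_{a+j,k}&=\psi_j(x_k)\frac{P(q^2x_k)Q(q^2x_k)}{P(x_k)}+\frac{\psi_j(q^{-2}x_k)}{q\theta}\,Q(q^{-2}x_k),&j&=1,\dots,b.
\end{aligned}
\end{equation}
Here $1/P(u_k)=1/Q(v'_k)=0$. Finally, let
\[
H=f(\bv',\bu)\,h(\bu,\bu)\,h(\bv',\bv')\,\Delta'(\bu')\Delta(\bu)\,\Delta'(\bv)\Delta(\bv').
\]

\begin{prop}\label{P1}
Let the twist satisfy one of the six conditions in the table. Suppose that \eqref{BE} holds, except that the weights in the last column may be arbitrary. Then
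\begin{equation}\label{main}
S_{a,b}=\chi\,H\det_{a+b}\N,
\end{equation}
with the following $\theta$ and $\chi$:
\[
\begin{array}{c|c|c|c|c}
&\text{twist}&\theta&\chi&\text{arbitrary weights}\\\hline
1&\kappa_1=\kappa_2&q^{-1}&1&\beta_1,\dots,\beta_b\\
2&\kappa_1=q^2\kappa_2&q^{-1}&\pp(\bu)/\pp(\bu')&\beta_1,\dots,\beta_b\\
3&\kappa_2=\kappa_3&q&1&\alpha'_1,\dots,\alpha'_a\\
4&\kappa_2=q^2\kappa_3&q&\pp(\bv)/\pp(\bv')&\alpha'_1,\dots,\alpha'_a\\
5&\kappa_3=\kappa_1&q\zeta_2&\pp(\bu)/\pp(\bu')&\text{none}\\
6&\kappa_3=q^2\kappa_1&q\zeta_2&1&\text{none}
\end{array}
\]
\end{prop}

By \eqref{elem}, cases 5 and 6 are propositions 5.1 and 5.2 of \cite{Sla15}. Cases 1--4 are new. In cases 1 and 2 the set $\bv$ may be off-shell, and in cases 3 and 4 the set $\bu'$ may be off-shell.

Each $\kappa_i$ can now be varied separately. Let ${\sf M}$ be the matrix \eqref{N} with $\theta=q$, $\bar\kappa=1$ and all weights equal to $1$. Put
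\[
\Omega_k=\Res_{x=x_k}P(x)Q(x),\qquad \rho=\pp(\bv)/\pp(\bv').
\]
Write $(c;d)$ for the column whose first $a$ entries equal $c$ and whose last $b$ entries equal $d$.

\begin{prop}\label{P2}
For two different on-shell vectors and any $p\in\{1,\dots,a+b\}$,
\begin{equation}\label{FFres}
\mathcal F^{(i,i)}(z)=(q-q^{-1})\bigl(\tau(z|\bu,\bv)-\tau(z|\bu',\bv')\bigr)\frac H{\Omega_p}\det_{a+b}{\sf M}^{(i)}.
\end{equation}
Here ${\sf M}^{(i)}$ is ${\sf M}$ with the $p$th column replaced by $(1;0)$ for $i=1$, by $(-1;-\rho)$ for $i=2$, and by $(0;\rho)$ for $i=3$.
\end{prop}

Every function is a $1\times1$ determinant, so a converse statement has to restrict the cost of the entries. We call a family of rational functions {\it tractable} if its number of variables, its degree, and the number of arithmetic operations needed to compute it grow at most polynomially in the size (here $a+b$). Arbitrary complex constants are allowed, and $q,\zeta$ are fixed.

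The degree of $S^\zeta_{a,b}$ is polynomial in $a+b$ by lemma~\ref{L-basic} below. Hence $S^\zeta$ is tractable if it is given by a determinant of polynomial size, with entries and prefactor computed in polynomially many operations from the Bethe parameters and the values of $r_1,r_3$ at them. The same is true for sums and ratios of polynomially many such determinants. Valiant's conjecture ${\rm VP}\ne{\rm VNP}$ over the complex numbers is equivalent to the statement that the permanent is not tractable \cite{Val,Str}.

\begin{prop}\label{P3}
Suppose that $q$ is not a root of unity and that none of $\zeta_1,\zeta_2,\zeta_3$ equals $1$ or $q^2$. If $S^\zeta$ is tractable, then so is the permanent.
\end{prop}

\begin{prop}\label{P4}
Suppose that $q$ is not a root of unity and that $i\ne j$. If $\mathcal F^{(i,j)}$ is tractable as a function of the Bethe parameters, $z$, $r_1(z)$ and $r_3(z)$, then so is the permanent.
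\end{prop}

Thus, if ${\rm VP}\ne{\rm VNP}$ and $q$ is not a root of unity, propositions~\ref{P1} and~\ref{P2} list all the twists and all the untwisted form factors that have a determinant representation.

\section{Properties of the scalar product\label{S-P}}

Introduce the functions
\begin{equation}\label{AB}
\begin{aligned}
A_+&=f(\bv',w)f(w,\bu')f(\bu,w),&\qquad A_-&=f(\bv,w)f(\bu',w)f(w,\bu),\\
B_+&=f(w,\bu)f(\bv,w)f(w,\bv'),&B_-&=f(w,\bu')f(w,\bv)f(\bv',w).
\end{aligned}
\end{equation}
They will appear when several Bethe parameters meet at the point $w$. These parameters are always omitted from the products.

\begin{lemma}\label{L-basic}
Let the weights be fixed.

{\rm(a)} $S_{a,b}$ is a polynomial in the functions $x/(x-cy)$, where $x,y$ are two different Bethe parameters and $c\in q^{2\mathbb Z}$.

{\rm(b)} Multiply some of the Bethe parameters by $\lambda$. Let $n_1$ be the number of rescaled $u$'s minus the number of rescaled $u'$'s, and define $n_2$ likewise for $v$ and $v'$. Then $S_{a,b}=O(\lambda^{\max(0,n_1,n_2)})$ as $\lambda\to0$.

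{\rm(c)} The only poles that involve both a primed and an unprimed parameter are simple poles at $u_j=u'_k$ and $v_j=v'_k$. If $w$ is the common value, then up to regular terms
\begin{equation}\label{res}
\begin{aligned}
S_{a,b}&\simeq w\,g(u_j,u'_k)\,(\alpha'_kA_+-\alpha_jA_-)\,S_{a-1,b},\\
S_{a,b}&\simeq w\,g(v_j,v'_k)\,(\beta_jB_+-\beta'_kB_-)\,S_{a,b-1}.
\end{aligned}
\end{equation}
On the right the pair is removed, and the other parameters keep their weights. The only further poles of $S^\zeta_{a,b}$ are simple poles at $u_j=v_k$ and $u'_j=v'_k$.
\end{lemma}

\begin{proof}
By iterating \eqref{K1} we write $\K^{(l)}(\bx|\by)$ as a sum over permutations $\sigma$ of $\prod_ix_ig(x_i,y_{\sigma(i)})$ times a product of functions $f$. For $\K^{(r)}$ the factor $x_i$ is replaced by $y_{\sigma(i)}$. This proves (a).

Let $|\bx|$ be the number of rescaled elements of $\bx$. The same expansion shows that $\K^{(l,r)}(\bx|\by)$ is bounded and is $O(\lambda^{\pm(|\bx|-|\by|)})$. So the orders of the three determinants in a term of $\Z^{(l)}$ are non-negative, and they are at least $|\bw_\so|-|\bar s|$, $|\bw_\st|-|\bar t|$ and $|\by|-|\bw_\so|$. The first two bounds add up to $|\bx|-|\bar t|$. The first and the third add up to $|\by|-|\bar s|$. For $\Z^{(r)}$ the signs of these bounds are reversed. Substitution into \eqref{sum} gives (b).

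The sum \eqref{Z} is symmetric in $\bw$, so it has no poles at $w_i=w_j$. By \eqref{K2} and \eqref{K3}, the poles of its first determinant are cancelled by $f(\bw_\so,\bw_\st)$. There remain simple poles at $x_i=t_j$, $y_i=s_j$, $s_i=t_j$ and $y_i=x_j$. The first of these requires $x_i\in\bw_\st$, and the second requires $s_j\in\bw_\so$. From \eqref{K1} and \eqref{K2} we find, respectively,
\[
\Z\simeq f(x_i,t_j)\,f(w,\bar t_j)f(\bx_i,w)f(\bar s,w)\,\check\Z,\qquad
\Z\simeq f(y_i,s_j)\,f(w,\bar s_j)f(\by_i,w)f(w,\bx)\,\check\Z,
\]
where $\check\Z$ is the same coefficient without the pair. Therefore the terms of \eqref{sum} in which $u_j$ and $u'_k$ both lie in the subsets II contribute $\alpha'_kA_+$, and those in which both lie in the subsets I contribute $-\alpha_jA_-$. For $v_j,v'_k$ the subsets I contribute $\beta_jB_+$ and the subsets II contribute $-\beta'_kB_-$. Finally, $S^\zeta$ is symmetric in each of the four sets, which removes the simple poles inside a set.
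\end{proof}

By (a), $S_{a,b}$ is homogeneous of degree zero. Also by (a), every limit that separates the scales of groups of parameters exists, and it depends only on the order of these scales.

\begin{lemma}\label{L-uniq}
Let $G_{a,b}$ be rational functions with $G_{0,0}=1$. Replace $(\bu,\bv)$ by $(\lambda\bu,\lambda\bv)$, keeping the weights fixed. Suppose that for $a+b>0$ and generic parameters, $G_{a,b}$ vanishes at $\lambda=0$, is bounded at $\lambda=\infty$, and has only the poles \eqref{res} in $\lambda$, with $G$ in place of $S$. Then $G_{a,b}=S_{a,b}$.
\end{lemma}

\begin{proof}
By lemma~\ref{L-basic}, $S_{a,b}$ has these properties. By induction on $a+b$, the difference $G_{a,b}-S_{a,b}$ has no poles in $\lambda$ on the Riemann sphere. It vanishes at $\lambda=0$.
\end{proof}

Let $\w$ be a word in the letters $E_1,E_2,F_1,F_2$, which stand for parameters from $\bu',\bv',\bu,\bv$ respectively. The {\it ordered limit} $S_\w$ is the limit of $S^\zeta_{a,b}$ in which each parameter is infinitely smaller than its right neighbour in $\w$.

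The same letters will denote the generators of $U_q(\mathfrak{sl}_3)$, with $[E_i,F_j]=\delta_{ij}(k_i-k_i^{-1})/(q-q^{-1})$. Let $\langle\w\rangle$ be the diagonal matrix element of $\w$ on the highest vector of the Verma module with highest weight $k_i=\zeta_i^{1/2}$, $i=1,2$. To each pair $(v_j,u_k)$ and each pair $(v'_j,u'_k)$ assign $q^{1/2}$ if its first member is the larger one, and $q^{-1/2}$ otherwise. Let $\gamma_\w$ be the product of these numbers.

\begin{lemma}\label{L-ord}
$S_\w=\gamma_\w\,c_1^ac_2^b\,\langle\w\rangle$, where $c_1=-(q-q^{-1})^2\zeta_1^{-1/2}$ and $c_2=-(q-q^{-1})^2\zeta_2^{1/2}$.
\end{lemma}

\begin{proof}
If $\w$ ends with $E_i$, then $S_\w=0$, by lemma~\ref{L-basic}(b) applied to all the other parameters.

Take two neighbouring letters $E_iF_j$ and keep the ratio of their parameters finite. We get a rational function of this ratio which is bounded at $0$ and $\infty$. For $i\ne j$ it has no pole, so the letters can be exchanged. For $i=j$ it has the single pole \eqref{res}. Hence $S_{\dots E_iF_i\dots}-S_{\dots F_iE_i\dots}$ is the ordered limit without this pair, multiplied by $(q-q^{-1})(\zeta_1^{-1}A_+-A_-)$ for $i=1$ and by $(q-q^{-1})(B_+-\zeta_2B_-)$ for $i=2$.

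Let $m_i$ be the number of letters $F_i$ minus the number of letters $E_i$ to the right of the pair. Let $\gamma$ be the ratio of the factors $\gamma_\w$ with and without the pair. Replacing each $f$ in \eqref{AB} by $q^{\pm1}$, we get $A_\pm=\gamma q^{\pm(2m_1-m_2)}$ for $i=1$ and $B_\pm=\gamma q^{\pm(2m_2-m_1)}$ for $i=2$. So the multiplier equals $\gamma c_i(k_i-k_i^{-1})/(q-q^{-1})$, evaluated on the vector to the right of the pair. Both sides of the lemma thus obey the same rules for moving an $E_i$ to the right end, and these rules determine them.
\end{proof}

\section{Derivation of determinant representations\label{S-D}}

Put $D_{a,b}=H\det\N$. At first $\theta$, $\alpha'_j$ and $\beta_j$ are arbitrary, while $\alpha_j=1$ and $\beta'_j=\zeta_2$. The function $D_{a,b}$ is homogeneous of degree zero and symmetric in each set, if the weights are permuted with the parameters. We check the conditions of lemma~\ref{L-uniq}.

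\subsection{Poles}

In \eqref{N} the pole of $\phi_j(x)$ at $q^2x=u'_j$ and the pole of $\phi_j(q^{-2}x)$ at $q^{-2}x=u'_j$ are cancelled by zeros of $P$. The same happens for $\psi_j$ and $Q$. This leaves four possible kinds of poles between primed and unprimed parameters.

At $u_k=v'_l$ the factor $H$ has a simple pole, but the columns of $u_k$ and $v'_l$ coincide.

At $u_k=q^2v'_l$ each of these two columns has a simple pole. With $w=v'_l$, both residues are proportional to the column with entries $\phi_j(w)P(w)$ and $\psi_j(w)Q(q^2w)$. So $\det\N$ has at most a simple pole, and it is cancelled by the zero of $f(\bv',\bu)$.

At $u_a=u'_a=w$ only the entry $\N_{a,a}$ is singular:
\[
\N_{a,a}\simeq g(u_a,u'_a)\Bigl[\alpha'_a\frac{h(w,\bu'_a)}{h(w,\bu_a)}-\frac{h(\bu'_a,w)f(\bv,w)}{h(\bu_a,w)f(\bv',w)}\Bigr].
\]
The pair drops out of $P$, so the complementary minor is the determinant for $(a-1,b)$. The ratio of the two prefactors $H$ is $wf(\bv',w)h(w,\bu_a)h(\bu_a,w)g(\bu'_a,w)g(w,\bu_a)$. Multiplying, we get the first line of \eqref{res}.

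At $v_b=v'_b=w$ we have in the same way
\[
\N_{a+b,a+b}\simeq g(v_b,v'_b)\Bigl[\beta_b\frac{h(\bv_b,w)}{h(\bv'_b,w)}-\zeta_2\frac{h(w,\bv_b)f(w,\bu')}{h(w,\bv'_b)f(w,\bu)}\Bigr].
\]
The ratio of the prefactors is $wf(w,\bu)h(w,\bv'_b)h(\bv'_b,w)g(\bv_b,w)g(w,\bv'_b)$. This gives the second line of \eqref{res}.

Multiplication by $\chi$ preserves these relations. So far the twist has played no role.

\subsection{Relations between the columns}

Consider the functions $\phi_j(x)P(x)P(q^2x)Q(x)$ and $\psi_j(x)P(q^2x)Q(x)Q(q^2x)$. Their poles lie among the points $x_k$ and $q^{-2}x_k$. For $\theta=q$, the residues at these two points are the two terms of \eqref{N} multiplied by $\Omega_k$. The residue theorem gives
\begin{equation}\label{col1}
\sum_k\Omega_k\N_{j,k}=(q-q^{-1})(\alpha'_j-1),\qquad
\sum_k\Omega_k\N_{a+j,k}=(q-q^{-1})(\zeta_2-\beta_j).
\end{equation}
For $\theta=q^{-1}$ we first divide both functions by $x$, and obtain
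\begin{equation}\label{col2}
\begin{aligned}
\sum_k\frac{\Omega_k}{x_k}\N_{j,k}&=(q-q^{-1})\frac{\alpha'_j-1}{u'_j}P(0)^2Q(0),\\
\sum_k\frac{\Omega_k}{x_k}\N_{a+j,k}&=(q-q^{-1})\frac{\zeta_2-\beta_j}{v_j}P(0)Q(0)^2.
\end{aligned}
\end{equation}

\subsection{Asymptotic behavior}

We use the following consequence of Taylor's formula. Let $V(y)$ be a vector function analytic near $y=0$, uniformly in $\lambda$. Suppose that each of $m$ vectors is a linear combination, with bounded coefficients, of values of $V$ at points $O(\lambda)$. Then their $m\times m$ minors are $O(\lambda^{\binom m2})$. If $V(0)=0$, there is an additional factor $\lambda^m$.

Expand $\det\N$ along its first $a$ rows. Consider a term whose upper minor contains $n$ columns from $\bv'$ and $a-n$ columns from $\bu$. Let $\bu,\bv$ be of order $\lambda\to0$. Then $H=O(\lambda^{a^2-\binom a2-\binom b2})$, and at points of order $\lambda$ we have $P\sim\lambda^{-a}$ and $Q\sim\lambda^b$.

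In the upper minor the $\bv'$-columns are bounded. The $\bu$-columns are $\lambda^{-a}$ times combinations of values of the vector $(\phi_j)$ at small points. They contribute $\lambda^{-a(a-n)+\binom{a-n}2}$.

In the lower minor each $\bu$-column is $O(\lambda^{b-1})$. By \eqref{elem}, $\psi_j(x)$ is a combination of the values of $g(x,y)$ at $y=v_j$ and $y=q^{-2}v_j$. So the Taylor estimate applies to the rows of the $\bv'$-columns and gives $\lambda^{\binom{b-n}2}$. The total exponent is
\[
a^2-\binom a2-\binom b2-a(a-n)+\binom{a-n}2+n(b-1)+\binom{b-n}2=n^2.
\]

For $\lambda\to\infty$ we use homogeneity and make $\bu',\bv'$ of order $\mu=1/\lambda$. Now $H=O(\mu^{b^2-\binom a2-\binom b2})$, and the two minors exchange their roles. The upper one is $O(\mu^{n(a-1)+\binom{a-n}2})$ and the lower one is $O(\mu^{-b(b-n)+\binom{b-n}2})$. The total is $\mu^{n^2}$. Thus $D_{a,b}$ is bounded at both ends.

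For special weights, the second line of \eqref{elem} gives $V(0)=0$ in one of the Taylor estimates. This adds $a-n$ or $b-n$ to the exponent. Since $n^2\ge n$, we obtain the following, where each condition is imposed for all $j$:
\[
\begin{array}{llll}
{\rm(i)}&\alpha'_j=q\theta:&\phi_j\propto x\,t(x,u'_j),&D_{a,b}=O(\lambda^a),\quad\lambda\to0;\\
{\rm(ii)}&\theta\beta_j=q\zeta_2:&\psi_j\propto v_j\,t(x,v_j),&D_{a,b}=O(\lambda^b),\quad\lambda\to0;\\
{\rm(iii)}&\alpha'_j=q^{-1}\theta:&\phi_j\propto u'_j\,t(x,u'_j),&D_{a,b}=O(\lambda^{-a}),\quad\lambda\to\infty;\\
{\rm(iv)}&\theta\beta_j=q^{-1}\zeta_2:&\psi_j\propto x\,t(x,v_j),&D_{a,b}=O(\lambda^{-b}),\quad\lambda\to\infty.
\end{array}
\]
Two more estimates at $\lambda\to0$ come from the column relations.

(v) Let $a=0$ and $\theta=q^{-1}$. Then $\Omega_1/x_1$ has a non-zero limit, so by \eqref{col2} the first column can be replaced by a column $O(\lambda^{2b-1})$. The other columns give $\lambda^{\binom{b-1}2}$. Hence $D_{0,b}=O(\lambda^b)$.

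(vi) Let $b=0$ and $\theta=q$. Then $\Omega_1\sim\lambda^{1-a}$, so by \eqref{col1} the first column can be replaced by a column $O(\lambda^{a-1})$. The other columns give $\lambda^{-a(a-1)+\binom{a-1}2}$. Hence $D_{a,0}=O(\lambda^a)$.

\begin{proof}[Proof of proposition~\ref{P1}]
It remains to check that $\chi D_{a,b}$ is bounded at $\lambda=\infty$ and vanishes at $\lambda=0$ for $a+b>0$.

In cases 1, 3 and 6 we have $\chi=1$. The vanishing follows from (i) and (v), from (ii) and (vi), and from (i) and (ii), respectively.

In cases 2 and 5 we have $\chi\propto\lambda^a$, and (iii) gives boundedness. The vanishing is clear for $a>0$. For $a=0$ it follows from (v) and (ii), respectively. In case 4 we have $\chi\propto\lambda^b$, and we use (iv) and (vi) in the same way.
\end{proof}

\begin{proof}[Proof of proposition~\ref{P2}]
By the action formulas of \cite{BPRS13b} and \eqref{sum}, the form factor depends only on the values of $r_1,r_3$ at $z$ and at the Bethe parameters. We may therefore choose their derivatives so that the Bethe equations for $\bu',\bv'$ have a non-zero Jacobian. Then \eqref{FF} applies.

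By case 3 and \eqref{col1}, the function $S^\zeta_{a,b}$ vanishes identically at $\bar\kappa=1$. So the motion of $\bu',\bv'$ does not contribute to \eqref{FF}, and
\[
\mathcal F^{(i,i)}(z)=\bigl(\tau(z|\bu',\bv')-\tau(z|\bu,\bv)\bigr)\,\partial_{\kappa_i}S^\zeta_{a,b}\big|_{\bar\kappa=1}.
\]
For $i=1$ we use case 3. By \eqref{col1}, the $p$th column can be replaced by $(q-q^{-1})\Omega_p^{-1}(\kappa_1^{-1}-1;0)$. Differentiation gives \eqref{FFres}.

For $i=3$ we use case 1 and \eqref{col2} in the same way. At $\bar\kappa=1$, the matrix with $\theta=q^{-1}$ is obtained from ${\sf M}$ by multiplying the columns by $x_k$ and dividing the rows by $u'_j$ and $v_j$. These factors give $1/(P(0)Q(0))$, which leaves $Q(0)=\rho$ in the replaced column.

The three derivatives add up to zero, because $S^\zeta$ depends only on ratios of the $\kappa_i$. This gives the case $i=2$.
\end{proof}

\section{Transformations of the twist\label{S-T}}

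From now on $q$ is not a root of unity. We list the operations that preserve tractability. We use Kaltofen's theorem \cite{Kal}: the reduced numerator and denominator of a tractable family can be computed in polynomially many operations, without divisions.

(T1) Arithmetic combinations of polynomially many tractable functions are tractable if their degrees are polynomially bounded. Substitution of tractable functions into a tractable function preserves tractability whenever it is defined.

(T2) The leading coefficient of the Laurent expansion in one variable $\epsilon$ is tractable. Indeed, the coefficients of the numerator and the denominator are found by interpolation. This covers ordered limits of all or some of the Bethe parameters: by lemma~\ref{L-basic}(a) we may set them equal to consecutive powers of $\epsilon$.

(T3) Let $\Pi$ be a polynomial of polynomially bounded degree $d$. Let $\varphi$ be a rational map with tractable components and dense image. If $\Pi\circ\varphi$ is tractable, then so is $\Pi$.

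To prove (T3), restrict $\varphi$ to a suitable affine subspace through a generic point, and choose affine coordinates in which $\varphi(s)=s+O(s^2)$. Starting from $s=0$, $d$ steps of the iteration $s\mapsto y+s-\varphi(s)$ give the inverse series $\varphi^{-1}(y)$ up to degree $d$. Substitute the result into $\Pi\circ\varphi$, and keep the homogeneous components of degree at most $d$ in every operation, as in \cite{Str}. This computes $\Pi(y)$ with polynomial overhead.

Each reduction below consists of a bounded number of such steps.

\begin{lemma}\label{L-rot}
Let $\#\bx=\#\bx'=a$ and $\#\by=\#\by'=b$. Then
\begin{equation}\label{rot}
\zeta_2^{a+b}\,S_{a,b}^{(\zeta_2,\zeta_3,\zeta_1)}(\bx',\by'|\bx,\by)=\frac{\pp(\by)}{\pp(\by')}\left.\frac{S^\zeta_{b,a+b}(\bu',\bv'|\bu,\bv)}{f(\bv,\bu)f(\bv',\bu')}\right|_{\substack{\bu=\by',\ \bv=\{\bx,\by'\}\\ \bu'=\by,\ \bv'=\{\bx',\by\}}}.
\end{equation}
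In particular, tractability of $S^\zeta$ is preserved by cyclic permutations of $\zeta$.
\end{lemma}

The proof is given in appendix~\ref{A-rot}. The merged pairs of parameters play the role of the composed currents of \cite{DK}. The next lemma continues the power $F_2^n$ to a complex exponent, an idea taken from twisted localization \cite{Mat}.

\begin{lemma}\label{L-ref}
Let $\zeta_2\notin\{1,q^2,q^4,\dots\}$. If $S^\zeta$ is tractable, then so is $S^{\tilde\zeta}$ with $\tilde\zeta=(q^2/\zeta_3,\;q^{-4}/\zeta_2,\;q^2/\zeta_1)$.
\end{lemma}

\begin{proof}
In $S^\zeta_{a,b+n}$ send $n$ parameters $v'$ to zero and $n$ parameters $v$ to infinity, in an ordered way. Denote the limit by $L^n_{a,b}$. On the highest vector we have $c_2E_2F_2^n=e_nF_2^{n-1}$, where
\[
e_n=(q^n-q^{-n})(q^{n-1}-\zeta_2q^{1-n}).
\]
So $L^n_{0,0}=e_1\cdots e_n\ne0$ by lemma~\ref{L-ord}. Put $s=q^{-2n}$ and $G^n_{a,b}=q^{-n(a+2b)}L^n_{a,b}/L^n_{0,0}$.

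The removed parameters multiply $A_\pm$ by $q^{\mp n}$ and $B_\pm$ by $q^{\pm2n}$. Hence $G^n_{a,b}$ obeys \eqref{res} with
\begin{equation}\label{sw}
\alpha_j=\beta_j=1,\qquad\alpha'_j=s/\zeta_1,\qquad\beta'_j=s^2\zeta_2.
\end{equation}
As a function of the scale $\lambda$ of lemma~\ref{L-uniq}, it has no other poles and is bounded at infinity.

For $a>0$ it vanishes at $\lambda=0$, by lemma~\ref{L-basic}(b) with $n_1=a$. For $a=0$ its value at $\lambda=0$ is homogeneous of degree zero and has no poles in the remaining variables, so it is a constant. We can compute this constant as the ordered limit for $E_2^nF_2^bE_2^bF_2^n$. For all $n\geq0$ the result is
\begin{equation}\label{bv}
G^n_{0,b}\big|_{\lambda=0}=s^b\prod_{j=0}^{b-1}e_{n-j}=\prod_{j=0}^{b-1}(q^{-j}-sq^j)(q^{-j-1}-\zeta_2sq^{j+1}).
\end{equation}

The partial fraction expansion in $\lambda$ determines $G^n_{a,b}$ recursively from \eqref{sw} and \eqref{bv}. The same recursion with an indeterminate $s$ defines a polynomial $G_{a,b}(s)$ of degree at most $a+2b$, and $G^n_{a,b}=G_{a,b}(q^{-2n})$. At $s=q^{-2}/\zeta_2$ the values \eqref{bv} vanish for all $b>0$, and the recursion becomes that of $S^{\tilde\zeta}_{a,b}$. By Lagrange interpolation, $S^{\tilde\zeta}_{a,b}$ is a linear combination of the $G^n_{a,b}$ with $0\le n\le a+2b$. It remains to apply (T1) and (T2).
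\end{proof}

\section{Reduction to the permanent\label{S-H}}

Put $\omega(x,y)=(x-y)/\bigl(h(x,y)h(y,x)\bigr)$. For $\#\bx=\#\bar\gamma=N$ and $\#\by=n$ define
\begin{equation}\label{Y}
Y_{N,n}(\bx,\by,\bar\gamma)=\sum_{\substack{I\subset\{1,\dots,N\}\\\#I=n}}\ \prod_{i\in I}\gamma_i\prod_{\substack{i,i'\in I\\i<i'}}\omega(x_i,x_{i'})\ \det_{1\le j\le n,\;i\in I}t(y_j,x_i).
\end{equation}

\begin{lemma}\label{L-Y}
If $Y$ is tractable, then so is the permanent.
\end{lemma}

The proof is given in appendix~\ref{A-Y}. We now extract $Y$ from the scalar product.

\subsection{Irreducible Verma module}

Suppose that $S^\zeta$ is tractable and that
\begin{equation}\label{irr}
\zeta_1,\ \zeta_2,\ q^2\zeta_1\zeta_2\notin\{1,q^2,q^4,\dots\}.
\end{equation}
By the quantum Shapovalov determinant formula \cite{DCK}, the Verma module of lemma~\ref{L-ord} is then irreducible. Its weight space of degree $(m,b)$ in $F_1,F_2$ has dimension $\min(m,b)+1$.

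Let $\w$ be a word with $m$ letters $E_1$ and $b$ letters $E_2$. In $S^\zeta_{m+n,b}$ send all of $\bv'$ and $m$ elements of $\bu'$ to zero, in the order $\w$. Denote the other $n$ elements of $\bu'$ by $\by$, and the limit by $\Phi_\w(\by|\bu,\bv)$. By lemma~\ref{L-basic}, this function of $y_n$ is bounded at zero, vanishes at infinity, and has poles only at $\bu$. Hence
\begin{multline}\label{Phi}
\Phi_\w(\by|\bu,\bv)=\sum_ju_jg(u_j,y_n)\Bigl[\zeta_1^{-1}q^{m-b}f(u_j,\by_n)f(\bu_j,u_j)\\
-q^{-m}f(\bv,u_j)f(\by_n,u_j)f(u_j,\bu_j)\Bigr]\Phi_\w(\by_n|\bu_j,\bv).
\end{multline}
For $\by=\emptyset$ we simply write $\Phi_\w$.

\begin{lemma}\label{L-one}
Under condition \eqref{irr}, for any $m$ and $b$ the constant $1$ is a linear combination of at most $m+1$ functions $\Phi_\w$ of degree $(m,b)$.
\end{lemma}

\begin{proof}
Consider the associative shuffle product of symmetric functions (cf.\ \cite{FO})
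\[
(\Phi*\Psi)(\bu,\bv)=\sum\Phi(\bu_\so,\bv_\so)\Psi(\bu_\st,\bv_\st)\,f(\bu_\so,\bu_\st)f(\bv_\so,\bv_\st)f(\bv_\st,\bu_\so).
\]
Let $X_1$ be the function $1$ of one variable $u$, and let $X_2$ be the function $1$ of one variable $v$. Take \eqref{Phi} with $n=1$, and the similar expansion in one parameter $v'$. Sending this last parameter to zero, we get
\begin{align*}
\Phi_{\w E_1}&=(q-q^{-1})\bigl(\zeta_1^{-1}q^{m-b}\,\Phi_\w*X_1-q^{-m}X_1*\Phi_\w\bigr),\\
\Phi_{\w E_2}&=(q-q^{-1})\bigl(q^b\,\Phi_\w*X_2-\zeta_2q^{m-b}X_2*\Phi_\w\bigr).
\end{align*}
So $\Phi_\w$ lies in the component $\mathcal A_{m,b}$ of degree $(m,b)$ of the algebra generated by $X_1,X_2$. Since $\sum_jf(x_j,\bx_j)=(q^k-q^{-k})/(q-q^{-1})$ for $\#\bx=k$, the element $X_2^{*b}*X_1^{*m}$ is a non-zero constant. Thus $1\in\mathcal A_{m,b}$.

The generators obey the two $q$-Serre relations. These amount to the identities
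\begin{align*}
1+f(v,u_1)f(v,u_2)&=f(u_1,u_2)f(v,u_1)+f(u_2,u_1)f(v,u_2),\\
1+f(v_1,u)f(v_2,u)&=f(v_1,v_2)f(v_2,u)+f(v_2,v_1)f(v_1,u),
\end{align*}
which follow by comparing the residues and the value at infinity in $v$ and in $u$, respectively. Therefore $\dim\mathcal A_{m,b}\le\min(m,b)+1$.

By lemma~\ref{L-ord}, the ordered limits of the functions $\Phi_\w$ in $\bu,\bv$ form the matrix $\langle\w\w'\rangle$, up to non-zero row and column factors. Here $\w'$ runs over the words in $F_1,F_2$ of degree $(m,b)$. By irreducibility this matrix has rank $\min(m,b)+1$. So the $\Phi_\w$ span $\mathcal A_{m,b}$.
\end{proof}

Take $b=m+n$. Form the linear combination of the functions $\Phi_\w(\by|\bu,\bv)$ with the coefficients of lemma~\ref{L-one}, and call it $\Psi$. It is tractable, it obeys the recursion \eqref{Phi}, and it equals $1$ at $\by=\emptyset$. Thus $\Psi$ is a polynomial of degree $n$ in the quantities $f(\bv,u_j)$, with coefficients independent of $\bv$. Its top degree part comes from the second term of \eqref{Phi}. By \eqref{K1} this part is
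\begin{equation}\label{top}
q^{-mn}\sum_{\#\bu_\so=n}f(\bv,\bu_\so)f(\bu_\so,\bu_\st)\,\K^{(r)}(\by|\bu_\so).
\end{equation}

Put $v_j=u_j+\epsilon\delta_j$. Then $f(\bv,u_j)\sim(q-q^{-1})u_jf(\bu_j,u_j)/(\epsilon\delta_j)$. By (T2) and (T1), the sum \eqref{top} is tractable with the $f(\bv,u_j)$ replaced by independent variables. Finally,
\[
f(\bu_\so,\bu_\st)\,\Delta(\bu_\so)={\rm const}\prod_{u_i\in\bu_\so}f(u_i,\bu_i)\prod_{\substack{u_i,u_{i'}\in\bu_\so\\i<i'}}\omega(u_i,u_{i'}).
\]
The factors $u_if(u_i,\bu_i)h(\by,u_i)$ can be absorbed into the independent variables. Up to the factor $\Delta'(\by)$ and a constant, \eqref{top} becomes $Y_{m+n,n}(\bu,\by,\bar\gamma)$. By lemma~\ref{L-Y}, this proves proposition~\ref{P3} under condition \eqref{irr}.

\subsection{The remaining twists}

Let no $\zeta_i$ equal $1$ or $q^2$. Call $\zeta_i=q^{2l}$ with integer $l$ {\it high} if $l\ge2$, and {\it low} if $l\le-1$. Numbers outside $q^{2\mathbb Z}$ are neither. Since $q^2\zeta_1\zeta_2=q^2/\zeta_3$, condition \eqref{irr} says that $\zeta_1,\zeta_2$ are not high and $\zeta_3$ is not low. The three numbers cannot be all high or all low, because their product is $1$.

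If none is high, we use lemma~\ref{L-rot} to move one that is not low to the third place. If exactly one is high, we move it to the third place. In both cases \eqref{irr} then holds.

If two are high, we move them so that $\zeta=(q^{2l},q^{-2l-2l'},q^{2l'})$ with $l,l'\ge2$. Lemma~\ref{L-ref} applies and gives
\[
\tilde\zeta=(q^{2-2l'},\,q^{2l+2l'-4},\,q^{2-2l}).
\]
This twist has one high and two low entries, so it has already been treated. Proposition~\ref{P3} is proved.\qed

\subsection{Off-diagonal form factors}

We now prove proposition~\ref{P4}. The action formulas of \cite{BPRS13b} give
\begin{align*}
T_{13}(z)\BB(\bu;\bv)&=\BB(\{\bu,z\};\{\bv,z\}),\\
T_{12}(z)\BB(\bu;\bv)&=f(\bv,z)\BB(\{\bu,z\};\bv)+\sum_jv_jg(z,v_j)f(\bv_j,v_j)\,\BB(\{\bu,z\};\{\bv_j,z\}),\\
T_{23}(z)\BB(\bu;\bv)&=f(z,\bu)\BB(\bu;\{\bv,z\})+\sum_ju_jg(u_j,z)f(u_j,\bu_j)\,\BB(\{\bu_j,z\};\{\bv,z\}).
\end{align*}
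Pair them with an on-shell dual vector, so that all primed weights equal $1$. Set $r_1(z)=r_3(z)=0$. Every copy of $z$ then has weight zero and lies in a subset II in \eqref{sum}. No factor of \eqref{sum} links $\bu_\st$ with $\bv_\st$, so two coinciding copies cause no singularity. The weights of the other unprimed parameters are ratios of functions $f$, and they have finite limits as $z\to0$ or $z\to\infty$.

Take the residue at $u'_1=z$ for $T_{12}$, at $v'_1=z$ for $T_{23}$, and both in turn for $T_{13}$. After each residue, divide by the explicit factor from \eqref{res}, which contains only $A_+$ or only $B_-$ and is common to all terms.

For $T_{13}$ a single scalar product $S_{a,b}$ remains, and we let $z\to\infty$. For $T_{12}$ and $T_{23}$ we let $z\to0$. The terms of the sums over $j$ still contain $z$ as an unprimed Bethe parameter, so they vanish by lemma~\ref{L-basic}(b).

In each case we are left with a multiple of $S_{a,b}$ whose unprimed weights tend to constants $\alpha$ and $\beta$. By \eqref{sum}, its limit is $\alpha^a\beta^bS^\zeta_{a,b}$ with $\zeta_1=\alpha$ and $\zeta_2=1/\beta$. From \eqref{weights} we find
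\[
\begin{array}{c|c|c|c|c}
&\alpha_j&\beta_j&z\to&\zeta\\\hline
T_{13}&1/f(u_j,z)&1/f(z,v_j)&\infty&(q,q,q^{-2})\\
T_{12}&f(z,u_j)/f(u_j,z)&1/f(v_j,z)&0&(q^{-2},q,q)\\
T_{23}&1/f(z,u_j)&f(v_j,z)/f(z,v_j)&0&(q,q^{-2},q)
\end{array}
\]
All these steps preserve tractability, and all three twists fall under proposition~\ref{P3}.

For $i>j$ we use the antimorphism $T_{ij}(z)\mapsto T_{ji}(z^{-1})$ onto the algebra with parameter $q^{-1}$. It exchanges Bethe vectors with dual ones and inverts their parameters \cite{PRS13b,HLPRS}. So it turns $\mathcal F^{(i,j)}$ into $\mathcal F^{(j,i)}$ for $q^{-1}$. Proposition~\ref{P4} is proved.\qed

\section{Discussions}

The determinant $H\det\N$ has the correct residues for every twist. The six conditions of proposition~\ref{P1} arise only from its behavior at $\lambda=0$ and $\lambda=\infty$. If we write $\zeta_i=q^{2l_i}$ and view $(l_1,l_2,l_3)$ as a level zero weight of $\widehat{\mathfrak{sl}}_3$, then lemmas~\ref{L-rot} and~\ref{L-ref} describe the rotation of the Dynkin diagram and a shifted simple reflection. The six cases are the images of the two cases of \cite{Sla15} under rotations. The formula for $T_{22}$ found there is thus one of three on an equal footing.

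The off-diagonal entries behave differently. Their untwisted form factors contain a scalar product with some $\zeta_i=q^{-2}$, which is not in the list. This obstruction disappears as $q\to1$, in agreement with \cite{PRS15}. It does not concern the twisted form factor of $T_{12}$ obtained in \cite{Sla15}.

Propositions~\ref{P3} and~\ref{P4} are unconditional reductions, but the absence of determinants follows from them only if ${\rm VP}\ne{\rm VNP}$. They refer to formulas valid in the generalized model, and they do not exclude simplifications for particular models or states. At roots of unity propositions~\ref{P1} and~\ref{P2} remain valid, but we do not know whether the list is complete there.

\appendix

\section{Proof of lemma~\ref{L-rot}\label{A-rot}}

We first show that
\begin{equation}\label{wheel}
\frac{S^\zeta}{f(v_1,u_1)}\bigg|_{u_1=v_1=q^2v_2}=0,\qquad
\frac{S^\zeta}{f(v'_1,u'_1)}\bigg|_{u'_1=v'_1=q^2v'_2}=0.
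\end{equation}
Regard the first expression as a function of the scale $\lambda$ of $(\bu,\bv)$. It vanishes at zero and is bounded at infinity, so it suffices to check that its residues \eqref{res} vanish.

If the removed pair contains none of $u_1,v_1,v_2$, this holds by induction. If it contains $u_1$ or $v_1$, the only term that survives the division by $f(v_1,u_1)$ is $A_-$ or $B_+$, respectively. This term contains $f(v_2,w)=0$. If the pair contains $v_2$, then $B_+$ contains $f(v_2,u_1)=0$ and $B_-$ contains $f(v_2,v_1)=0$. The second identity is proved in the same way, with the subscripts $\pm$ exchanged.

Denote the right-hand side of \eqref{rot} by $\tilde S_{a,b}$. We check the conditions of lemma~\ref{L-uniq} for $\zeta_2^{-a-b}\tilde S_{a,b}$ under the scaling $(\bx,\by)\to(\lambda\bx,\lambda\by)$.

The bounds of lemma~\ref{L-basic}(b) are statements about the order of vanishing of the numerator of $S^\zeta$, so they survive the specialization in \eqref{rot}. The prefactor is proportional to $\lambda^b$. Hence $\tilde S_{a,b}$ vanishes at $\lambda=0$ if $b>0$, and for $b=0$ we use $n_2=a$. For $\lambda\to\infty$ we rescale $\bx',\by'$ by $1/\lambda$ instead. Then $n_1=b$, which compensates the prefactor.

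The possible poles in $\lambda$ lie at $x_j=x'_k$, at $y_j=y'_k$, and at the zeros of $f(\bx,\by')f(\bx',\by)$. The last ones are absent by \eqref{wheel}. Let $\tilde A_\pm,\tilde B_\pm$ be the functions \eqref{AB} with $\bx,\by,\bx',\by'$ in place of $\bu,\bv,\bu',\bv'$.

At $x_j=x'_k=w$ we use the second line of \eqref{res}. Since $B_\pm=f(w,\bu)f(w,\bu')\tilde A_\pm$, we get
\begin{equation}\label{rx}
\tilde S_{a,b}\simeq\zeta_2\,w\,g(x_j,x'_k)\,(\zeta_2^{-1}\tilde A_+-\tilde A_-)\,\tilde S_{a-1,b}.
\end{equation}

At $y_j=y'_k=w$ four parameters $u,v,u',v'$ of $S^\zeta$ meet. Put
\[
\delta=u-u',\qquad d=v-u,\qquad d'=v'-u',\qquad c=(q-q^{-1})w.
\]
Let $S_0$ be the scalar product without these four parameters. The function $M=\delta\,(\delta+d-d')\,d\,d'\,S^\zeta$ is regular at $\delta=d=d'=0$. Applying \eqref{res} twice, in either order, we find up to terms of second order
\begin{align*}
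M\big|_{\delta=0}&=c^3S_0\,(\zeta_1^{-1}A_+d-A_-d')(B_+-\zeta_2B_-),\\
M\big|_{\delta=d'-d}&=c^3S_0\,(B_+d'-\zeta_2B_-d)(\zeta_1^{-1}A_+-A_-).
\end{align*}
So $M$ has no constant term, and the coefficient of $\delta$ in $M$ is $c^3S_0(\zeta_1^{-1}A_+B_+-\zeta_2A_-B_-)$.

At $d=d'=0$ we have $S^\zeta/\bigl(f(v,u)f(v',u')\bigr)=M/(c\delta)^2$ and $\delta=y'_k-y_j$. The pole is therefore simple. The other factors of the denominator in \eqref{rot} that contain $w$ give $J=f(w,\bu)f(\bv,w)f(w,\bu')f(\bv',w)$. From \eqref{AB} we see that $A_\pm B_\pm=J\tilde B_\mp$. Thus
\begin{equation}\label{ry}
\tilde S_{a,b}\simeq\zeta_2\,w\,g(y_j,y'_k)\,(\tilde B_+-\zeta_3\tilde B_-)\,\tilde S_{a,b-1}.
\end{equation}
After division by $\zeta_2^{a+b}$, equations \eqref{rx} and \eqref{ry} become \eqref{res} for the twist $(\zeta_2,\zeta_3,\zeta_1)$. Lemma~\ref{L-uniq} completes the proof.\qed

\section{Proof of lemma~\ref{L-Y}\label{A-Y}}

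For an $n\times N$ matrix ${\sf A}$, let ${\sf A}_I$ be its submatrix with columns $I$. Put
\[
\Pi(\bx,{\sf A})=\sum_{\#I=n}\ \prod_{\substack{i,i'\in I\\i<i'}}\omega(x_i,x_{i'})\,\det{\sf A}_I.
\]
We show that $\Pi$ is tractable for an arbitrary matrix ${\sf A}$, and then specialize it to the permanent.

{\sl Auxiliary variables.} Adjoin $\sigma$ variables $\bar\xi$ to $\bx$ and $\sigma$ variables $\bar\eta$ to $\by$. In $Y_{N+\sigma,n+\sigma}$ set $\gamma=1/\epsilon$ for each $\xi_l$, and $\gamma_i=1/\prod_l\omega(x_i,\xi_l)$ for each $x_i$. The leading coefficient in $\epsilon$ comes from the subsets that contain all of $\bar\xi$.

Let ${\sf T}_{kl}=t(\eta_k,\xi_l)$. We divide this coefficient by $\det{\sf T}\prod_{l<l'}\omega(\xi_l,\xi_{l'})$ and use the Schur complement formula. It follows that $\Pi(\bx,{\sf A})$ is tractable after the substitution
\begin{equation}\label{Schur}
{\sf A}_{ji}=t(y_j,x_i)-\sum_{k,l}t(y_j,\xi_l)\,({\sf T}^{-1})_{lk}\,t(\eta_k,x_i).
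\end{equation}

{\sl Density.} We claim that for generic $\bx,\by$ and some $\sigma\le nN(N+1)$ the matrices \eqref{Schur} are dense. Consider the rank one matrices
\[
{\sf U}(w,r)_{ji}=t(y_j,w)\,t(q^{2r}w,x_i),\qquad r=1,\dots,N.
\]
The function $x\mapsto t(q^{2r}w,x)$ has poles at $q^{2r}w$ and $q^{2r+2}w$. Since $q$ is not a root of unity, these $N$ functions are linearly independent. So for generic $\bx$ and $w$ their vectors of values at $\bx$ form a basis of the $N$-dimensional space. The vectors $(t(y_j,w))_j$ span the $n$-dimensional space as $w$ varies. Hence we can choose $nN$ matrices ${\sf U}(w_p,r_p)$ that form a basis of all $n\times N$ matrices. After a small perturbation, $w_p/w_{p'}\notin q^{2\mathbb Z}$ for $p\ne p'$.

For each pair $(w,r)=(w_p,r_p)$ take $r+1$ pairs of auxiliary variables such that $\xi_l,\eta_l\to q^{2l}w$ as $\epsilon\to0$, $l=0,\dots,r$. The only singular entries of ${\sf T}$ are $t(\eta_l,\xi_l)$ and $t(\eta_l,\xi_{l+1})$ inside one such string. We choose $\xi_0,\eta_0,\xi_1,\eta_1,\dots$ in turn. In this way we can make these entries of orders $\epsilon^{-r}$ and $\epsilon^{-r-1}$ respectively, with arbitrary non-zero leading coefficients.

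Write ${\sf T}={\sf T}_0+{\sf T}_1$, where ${\sf T}_0$ consists of the singular entries and ${\sf T}_1$ has a finite limit. Each block of ${\sf T}_0$ is bidiagonal. The entry of its inverse at distance $d$ above the diagonal has order $\epsilon^{r(d+1)-(r+1)d}=\epsilon^{r-d}$. So only the corner entry $(0,r)$ survives, and its limit $c_p$ is an arbitrary non-zero number. Since ${\sf T}^{-1}=(1+{\sf T}_0^{-1}{\sf T}_1)^{-1}{\sf T}_0^{-1}$, for small $c_p$ the matrix \eqref{Schur} tends to
\[
t(y_j,x_i)-\sum_pc_p\,{\sf U}(w_p,r_p)_{ji}+O(c^2).
\]
This is an analytic function of the $c_p$ with an invertible differential at zero. The closure of the set of matrices \eqref{Schur} therefore contains an open set. As the map is rational, the claim follows.

Now apply (T3) to the polynomial $\Pi(\bx,{\sf A})\,h(\bx,\bx)$ and the map $(\bx,\by,\bar\xi,\bar\eta)\mapsto(\bx,{\sf A})$. We conclude that $\Pi$ is tractable as a function of independent variables $\bx$ and ${\sf A}$.

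{\sl Specialization.} We now force the columns to be chosen in groups. The hardness of sums of minors over grouped columns is known from \cite{Iva}; here we give a direct reduction.

Take $n=3\nu$ and $N=3\nu^2$. Label the columns by triples $(i,j,l)$ with $1\le i,j\le\nu$ and $l=0,1,2$, in lexicographic order. Put
\[
x_{ijl}=z_{ij}\,q^{2l}(1+\epsilon)^l.
\]
As $\epsilon\to0$, the factors $\omega(x_{ijl},x_{i,j,l+1})$ have simple poles, and all other factors $\omega$ have finite non-zero limits. A subset of $3\nu$ columns gives a pole of order at most $2\nu$. This order is reached exactly when the subset consists of $\nu$ complete triples. If these triples have labels $p_1<\dots<p_\nu$, where $p=(i,j)$, the coefficient of $\epsilon^{-2\nu}$ is $W(z_{p_1},\dots,z_{p_\nu})\det{\sf A}_I$. The non-zero rational function $W$ is an explicit product and is the same for all such subsets.

Let $X$ be a $\nu\times\nu$ matrix, and let ${\bf e}_1,\dots,{\bf e}_{3\nu}$ be the standard basis vectors. Take the three columns of ${\sf A}$ with label $(i,j)$ to be
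\[
X_{ij}\,{\bf e}_i,\qquad{\bf e}_{\nu+j},\qquad{\bf e}_{2\nu+j}.
\]
The minor of $\nu$ complete triples vanishes unless their labels are $(i,\pi(i))$ for a permutation $\pi$. In that case it equals $\pm({\rm sgn}\,\pi)^2\prod_iX_{i\pi(i)}$, with a sign that depends only on $\nu$. Finally put $z_{ij}=z_i$. The coefficient of $\epsilon^{-2\nu}$ becomes
\[
\pm W(z_1,\dots,z_\nu)\sum_\pi\prod_{i=1}^\nu X_{i\pi(i)}.
\]
By (T1) and (T2), the permanent is tractable.\qed

\end{document}
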